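\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{geometry}
\begin{document}

\title{{\bf Theta functions and the periodic points of an algebraic function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} Morton proved that the periodic points of $\hat F(z)=(-1\pm\sqrt{1-z^4})/z^2$, apart from $0$ and $-1$, are the conjugates of explicit solutions of $x^4+y^4=1$ in the ring class fields of discriminants $-d\equiv 1$ (mod $8$), and that a $2$-adic branch of $\hat F$ acts on them as the Frobenius automorphism. We give a short proof of both statements, using classical theta identities, a $2$-adic contraction estimate, and the fact that singular moduli generate ring class fields. The arithmetic properties of these solutions, which are the starting point of the original proof, come out as consequences, and so does the case $p=2$ of Deuring's class number formula.
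\end{abstract}

\section{Introduction.}

Let $d\equiv 7$ (mod $8$) be a positive integer and $K=\mathbb{Q}(\sqrt{-d})$. Write $-d=d_Kf^2$, with $d_K$ the discriminant of $K$, and let $\Omega_f$ be the ring class field of conductor $f$ over $K$. Its degree over $K$ is the class number $h(-d)$. The prime $2$ splits as $\wp_2\wp_2'$ in $K$, and since $f$ is odd, the Frobenius automorphism $\tau_d=\left(\frac{\Omega_f/K}{\wp_2}\right)$ is defined. For the prime $2$, the class number relations of Deuring \cite{d} take the following form. \bigskip

\noindent {\bf Deuring's Formula for $p=2$.} {\it If $\mathfrak{D}_n$ consists of the discriminants $-d\equiv 1$ (mod $8$) for which $\tau_d$ has order $n$, then}
\begin{equation}\label{deuring}
\sum_{-d\in\mathfrak{D}_n}h(-d)=\sum_{k\mid n}\mu(n/k)2^k,\ \ n>1.
\end{equation}

Morton \cite{m2} explained this formula by determining the periodic points of the two-valued function $\hat F(z)=(-1\pm\sqrt{1-z^4})/z^2$. This note gives a simpler proof of his theorem. The function $\hat F$ is defined by $g(\hat F(z),z)=0$, where
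$$g(x,y)=x^2y^2+2x+y^2,$$
and $a$ is called a {\it periodic point} of $\hat F$ if $g(a,a_1)=g(a_1,a_2)=\cdots=g(a_{n-1},a)=0$ for some $n\ge1$ and some $a_1,\dots,a_{n-1}$. We also consider the branch
\begin{equation}\label{F}
F(z)=\frac{-1+\sqrt{1-z^4}}{z^2}=\sum_{n\ge1}(-1)^n\binom{1/2}{n}z^{4n-2}
\end{equation}
on the disc $\mathsf{D}=\{z\in\mathsf{K}_2:|z|_2<1\}$, where $\mathsf{K}_2$ is the maximal unramified extension of $\mathbb{Q}_2$. \medskip

To name the periodic points we need the theta functions
$$\theta_2(\omega)=\sum_{n\in\mathbb{Z}}e^{\pi i(n+\frac12)^2\omega},\quad \theta_3(\omega)=\sum_{n\in\mathbb{Z}}e^{\pi in^2\omega},\quad \theta_4(\omega)=\sum_{n\in\mathbb{Z}}(-1)^ne^{\pi in^2\omega}$$
on the upper half-plane $\mathbb{H}$. Choose $v\in\{1,3\}$ so that $m=(v^2+d)/16$ is an integer, put $w=(v+\sqrt{-d})/2\in\mathbb{H}$, and label the primes over $2$ so that $\wp_2=(2,w)$. Set
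\begin{equation}\label{pixi}
\pi_d=i^{2-vm}\,\frac{\theta_2(w/2)}{\theta_3(w/2)},\qquad \xi_d=i^{-v}\,\frac{\theta_4(w/2)}{\theta_3(w/2)}.
\end{equation}
These are the numbers $\pi_d,\xi_d$ of \cite{lm} and \cite[eq.\ (4)]{m2}. Indeed, in terms of the Schl\"afli functions used there we have $\theta_2/\theta_3=\mathfrak{f}_2^2/\mathfrak{f}^2$ and $\theta_4/\theta_3=\mathfrak{f}_1^2/\mathfrak{f}^2$, while $2-vm$ equals $(31-d)/16$ for $v=1$ and $(5-3d)/16$ for $v=3$. We shall see that $\pi_d$ is algebraic, and we write $b_d(x)$ for its minimal polynomial over $\mathbb{Q}$. The symbol $\cong$ denotes equality of divisors. The main results of \cite{m2} are the following two theorems. \bigskip

\noindent {\bf Theorem 1.} {\it Let $\pi\cong\wp_2$ be a root of $b_d(x)$, and embed $\Omega_f$ in $\mathsf{K}_2$ by means of any prime divisor of $\wp_2$. Then $F(\pi)=\pi^{\tau_d}$.} \bigskip

\noindent {\bf Theorem 2.} {\it (a) A point of $\mathsf{D}$ is periodic for $F$ if and only if it is $0$ or a root of $b_d(x)$ for some positive $d\equiv7$ (mod $8$). \smallskip

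(b) An element of $\overline{\mathbb{Q}}$, $\overline{\mathbb{Q}}_2$ or $\mathbb{C}$ is periodic for $\hat F$ if and only if it is $0$, $-1$, or a root of $b_d(x)$ for some positive $d\equiv7$ (mod $8$).} \bigskip

Along the way we prove the following theorem of Lynch and Morton \cite{lm}, which is assumed in \cite{m2} and which gives Theorems 1 and 2 their arithmetic meaning. \bigskip

\noindent {\bf Theorem 3.} {\it The polynomial $b_d(x)$ has degree $2h(-d)$, and each of its roots generates $\Omega_f$ over $\mathbb{Q}$. Half of the roots are $\cong\wp_2$ and half are $\cong\wp_2'$. Both $\pi_d\cong\wp_2$ and $\xi_d\cong\wp_2'$ are roots, and $\pi_d^4+\xi_d^4=1$.} \bigskip

\noindent {\bf Corollary.} {\it For $n>1$, each side of \eqref{deuring} is the number of points of $\mathsf{D}$ with minimal period $n$ under $F$.} \bigskip

In \cite{m2}, Theorem 1 is deduced from Theorem 3 and further results of \cite{lm}, namely the divisors of $\xi_d\pm1$ and $\xi_d^2+1$ and a formula for the action of $\tau_d^2$. The proof of Theorem 2 then uses iterated resultants, a chain of isogenies between Legendre curves, the factorization of the modular polynomial $\Phi_{2^n}(x,x)$, and an argument from \cite{m1} which leads from the $j$-invariant back to $b_d(x)$. The later papers \cite{am1}, \cite{am2}, \cite{am3} apply this theorem, or adapt the resultant method, to other algebraic functions. \medskip

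We use none of these tools, and we argue in the opposite order. In Section 2 we show that a periodic point in $\mathsf{D}$ is determined by its residue modulo $4$; this already forces $F$ to act on it as Frobenius. In Section 3 we parametrize $g(x,y)=0$ by a theta quotient, so that periodic points become fixed points of integral matrices of determinant $2^n$. In Section 4 we combine the two descriptions. A periodic point turns out to be determined by its $j$-invariant and its divisor, and the Galois action on these two data is known. The analytic and arithmetic facts that we quote are stated at the beginning of Sections 3 and 4. \medskip

Several of the ingredients have earlier sources. The congruence $F(2t)/2\equiv t^2$ (mod $2$) is in \cite{m2}, as is the analogue of Lemma 6(b) for the $\lambda$-function, which is applied there to pre-periodic points. The contraction argument is familiar from Mestre's AGM method for canonical lifts and its extension by Kohel \cite{k}; see also \cite{gk} for periodic points of Hecke operators. Finding the fixed points of a modular correspondence by means of matrices goes back to Kronecker and Hurwitz, and the points in Theorem 7 are, after division by $8$, Heegner points on $X_0(16)$ in the sense of \cite{g}. Finally, the product formula in Lemma 8 is a complex counterpart of the norm formulas used in \cite{k}. Le\'on and Mu\~noz \cite[Theorem B]{leon} have proved such a formula in characteristic $p\ge5$, by means of isogenies, for our recursion written in the variable $-1/a$.

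\section{Cycles and the Frobenius automorphism.}

All fields have characteristic $0$. A {\it cycle of length $n$} is a sequence $(a_k)_{k\in\mathbb{Z}}$ with $a_{k+n}=a_k$ and $g(a_k,a_{k+1})=0$ for all $k$; the periodic points of $\hat F$ are the terms of cycles. Since $g(\pm i,y)=\pm2i$, no term is $\pm i$, and the recursion can be written as
\begin{equation}\label{rec}
a_{k+1}^2=\frac{-2a_k}{1+a_k^2}.
\end{equation}
No term is $1$, since the next would be $\pm i$. It follows that a cycle containing $0$ or $-1$ is constant. We call all other cycles, and their terms, {\it nontrivial}. Clearly, field embeddings carry cycles to cycles. \bigskip

\noindent {\bf Lemma 4.} {\it Let $(a_k)$ be a nontrivial cycle in a field with a non-archimedean absolute value. Then either $|a_k|=1$ for all $k$, or $|a_k|=|2|<1$ for all $k$.} \medskip

\noindent {\it Proof.} If $|a_k|\ne1$, then \eqref{rec} gives $|a_{k+1}|^2=|2|\min(|a_k|,|a_k|^{-1})<1$. So if one term is not a unit, then all later terms, and hence all terms, have absolute value less than $1$. In that case $|a_{k+1}/2|^2=|a_k/2|$ for all $k$. Going once around the cycle gives $|a_k/2|^{2^n}=|a_k/2|$, so $|a_k/2|=1$. $\square$ \bigskip

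We now work in $\overline{\mathbb{Q}}_2$. In terms of the Catalan numbers $C_n\in\mathbb{Z}$, the series \eqref{F} gives
$$G(t):=\frac{F(2t)}{2}=-\sum_{n\ge1}4^{n-1}C_{n-1}t^{4n-2}=-t^2-4t^6-\cdots.$$
Thus $F$ maps the disc $|z|\le|2|$, whose intersection with $\mathsf{K}_2$ is $\mathsf{D}$, into itself. For $|s|,|t|\le1$ we have $G(t)\equiv t^2$ (mod $2$), and, because $s+t=(s-t)+2t$,
\begin{equation}\label{contract}
|G(s)-G(t)|\le\max(|s-t|,|2|)\cdot|s-t|.
\end{equation}

\noindent {\bf Lemma 5.} {\it Let $a,b\in\overline{\mathbb{Q}}_2$ satisfy $|a|,|b|\le|2|$. \smallskip

(a) The point $a$ is periodic for $\hat F$ if and only if it is periodic for $F$. \smallskip

(b) If $a$ and $b$ are periodic and $|a-b|<|2|$, then $a=b$. \smallskip

(c) If $a\in\mathsf{D}$ is periodic, then $F(a)=a^\sigma$, where $\sigma$ is the Frobenius automorphism of $\mathsf{K}_2/\mathbb{Q}_2$.} \medskip

\noindent {\it Proof.} (a) A periodic orbit of $F$, read backwards, is a cycle. Conversely, let $a\ne0$ lie on a cycle $(a_k)$. By Lemma 4, $|a_k|=|2|$ for all $k$. The two roots of $g(x,a_{k+1})$ have product $1$, so at most one of them has $|x|<1$. Hence $a_k=F(a_{k+1})$ for all $k$. \smallskip

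(b) Let $s=a/2$, $t=b/2$, and let $N$ be a common period. With $c=\max(|s-t|,|2|)<1$, repeated use of \eqref{contract} gives $|s-t|=|G^N(s)-G^N(t)|\le c^N|s-t|$. Therefore $s=t$. \smallskip

(c) Both $F(a)$ and $a^\sigma$ are periodic, and $F(a)/2\equiv(a/2)^2\equiv a^\sigma/2$ (mod $2$). Apply (b). $\square$

\section{Theta functions and periodic points.}

We use the following classical facts (see \cite[Chs.\ 2--4]{bb} and \cite[Chs.\ V, VII]{ch}). The functions $\theta_2,\theta_3,\theta_4$ have no zeros in $\mathbb{H}$, and $\theta_2^4+\theta_4^4=\theta_3^4$. The functions $\theta_3$ and $\theta_4$ have period $2$, and
\begin{gather}
\theta_2(\omega+2)=i\,\theta_2(\omega),\qquad \frac{\theta_2(-1/\omega)}{\theta_3(-1/\omega)}=\frac{\theta_4(\omega)}{\theta_3(\omega)},\label{trans}\\
\theta_2(\omega/2)^2=2\theta_2(\omega)\theta_3(\omega),\qquad \theta_3(\omega/2)^2=\theta_2(\omega)^2+\theta_3(\omega)^2.\label{dup}
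\end{gather}
The group $\Gamma(2)$ is generated by $-I$, $T=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and $\theta_2^4$ is a modular form of weight $2$ for $\Gamma(2)$. The function $\lambda=\theta_2^4/\theta_3^4$ induces a bijection $\Gamma(2)\backslash\mathbb{H}\to\mathbb{C}\setminus\{0,1\}$, and $j=256(1-\lambda+\lambda^2)^3/(\lambda^2(1-\lambda)^2)$. \medskip

Put
$$u(\omega)=-\frac{\theta_2(\omega)}{\theta_3(\omega)},\qquad \Gamma=\left\{\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\Gamma(2):\ 8\mid q\right\}.$$
Then $u^4=\lambda$, $u(\omega+2)=iu(\omega)$, and
\begin{equation}\label{J}
j(\omega)=J(u(\omega)),\qquad J(z)=\left(\frac2z\right)^8\frac{(1-z^4+z^8)^3}{(1-z^4)^2}.
\end{equation}

\noindent {\bf Lemma 6.} {\it (a) The function $u$ maps $\mathbb{H}$ onto $\mathbb{C}\setminus\{0,\pm1,\pm i\}$, and $u(\omega)=u(\omega')$ if and only if $\omega=\gamma\omega'$ for some $\gamma\in\Gamma$. \smallskip

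(b) The two roots of $g(u(\omega),y)=0$ are $y=u(\omega/2)$ and $y=u(\omega/2+4)$.} \medskip

\noindent {\it Proof.} By \eqref{trans}, $u(-1/\omega)$ has period $2$, which says that $u(U\omega)=u(\omega)$. We claim that $u(\gamma\omega)=i^{pq/2}u(\omega)$ for every $\gamma\in\Gamma(2)$ with top row $(p,q)$. Multiplying $\gamma$ on the right by $-I$, $T^{\pm1}$ or $U^{\pm1}$ changes $pq/2$ by $0$, $\pm p^2$ or $\pm q^2$, that is, by $0$, $\pm1$ or $0$ modulo $4$. The claim follows by induction on the length of $\gamma$ as a word in the generators. Part (a) now follows from the corresponding properties of $\lambda=u^4$. For (b), the identities \eqref{dup} give $u(\omega/2)^2=-2u(\omega)/(1+u(\omega)^2)$, and $u(\omega/2+4)=-u(\omega/2)$. $\square$ \bigskip

In particular, every nontrivial periodic point in $\mathbb{C}$ is a value of $u$. Call $\omega\in\mathbb{H}$ {\it admissible} if it is a root of a primitive polynomial $AX^2+BX+C\in\mathbb{Z}[X]$ with
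$$2\mid A,\qquad 2\nmid B,\qquad 8\mid C.$$
Its discriminant $-d=B^2-4AC$ is then $\equiv1$ (mod $8$). \bigskip

\noindent {\bf Theorem 7.} {\it The number $u(\omega)$ is a periodic point of $\hat F$ if and only if $\omega$ is admissible.} \medskip

\noindent {\it Proof.} Fix $n\ge1$. By Lemma 6(b), the solutions of \eqref{rec} starting at $a_0=u(\omega)$ are the sequences
\begin{equation}\label{chain}
a_k=u(\omega_k),\qquad \omega_0=\omega,\quad \omega_{k+1}=\omega_k/2+4\varepsilon_k,\quad \varepsilon_k\in\{0,1\}.
\end{equation}
Here $\omega_n=S_l\,\omega$, where $S_l=\left(\begin{smallmatrix}1&8l\\0&2^n\end{smallmatrix}\right)$ and $l=\sum_{k<n}\varepsilon_k2^k$ can be any integer with $0\le l<2^n$. By Lemma 6(a), $a_n=a_0$ exactly when $\omega$ is fixed by $\gamma S_l$ for some $\gamma\in\Gamma$. The products $\gamma S_l$ are precisely the integral matrices
\begin{equation}\label{M}
M=\begin{pmatrix}p&q\\r&s\end{pmatrix}\quad\textrm{with}\quad ps-qr=2^n,\quad 2\nmid p,\quad 8\mid q,\quad 2\mid r.
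\end{equation}
Indeed, every such product has this form. Conversely, given $M$, choose $l$ with $lp\equiv q/8$ (mod $2^n$). The second column of $MS_l^{-1}$ has entries $(q-8lp)/2^n$ and $(s-8lr)/2^n$. The first is a multiple of $8$, and the second is an integer because $p(s-8lr)=2^n+r(q-8lp)$. Hence $MS_l^{-1}\in\Gamma$. So $u(\omega)$ is periodic if and only if $\omega$ is fixed by a matrix \eqref{M} for some $n\ge1$. Note that $s$ is even in \eqref{M}. \medskip

If $M$ fixes $\omega$, then
\begin{equation}\label{quad}
r\omega^2+(s-p)\omega-q=0.
\end{equation}
Since $s-p$ is odd, the greatest common divisor of the coefficients is odd. Dividing by it shows that $\omega$ is admissible. \medskip

Conversely, let $\omega$ be admissible, of discriminant $-d=d_Kf^2$. As $f$ is odd, some power $\wp_2^n$ with $n\ge1$ has a generator $\beta\equiv1$ (mod $f$). Then $\beta$ lies in the order of discriminant $-d$, so $\beta=(t+y\sqrt{-d})/2$ with integers $t\equiv y$ (mod $2$). The trace $t$ is odd, because $\wp_2$ divides $\beta$ but not $\bar\beta$. The integral matrix
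$$\begin{pmatrix}(t-By)/2&-Cy\\ Ay&(t+By)/2\end{pmatrix}$$
fixes $\omega$ and has determinant $(t^2+dy^2)/4=2^n$. Its trace is odd, so after replacing $y$ by $-y$ if necessary, its upper left entry is odd. It is then of the form \eqref{M}. $\square$ \bigskip

If $\omega$ is admissible, then $j(\omega)$ is algebraic, and so is $u(\omega)$, by \eqref{J}. Further, $A\omega$ is an algebraic integer with odd trace and even norm, so $(2,A\omega)$ is one of the two primes over $2$ in $K=\mathbb{Q}(\omega)$. \bigskip

\noindent {\bf Lemma 8.} {\it If $\omega$ is admissible, then $u(\omega)\cong(2,A\omega)$.} \medskip

\noindent {\it Proof.} Take a cycle \eqref{chain} of length $n$, with $\omega=\gamma\omega_n$ and $M=\gamma S_l$ as above, and put $\alpha=a_0a_1\cdots a_{n-1}$. By \eqref{trans} and \eqref{dup}, we have $\theta_2(\omega_{k+1})^4=4\theta_2(\omega_k)^2\theta_3(\omega_k)^2$, that is, $a_k^2=4\theta_2(\omega_k)^4/\theta_2(\omega_{k+1})^4$. The product telescopes. If $(r,s')$ is the bottom row of $\gamma$, then $s=8lr+2^ns'$, and we obtain
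$$\alpha^2=4^n\,\frac{\theta_2(\gamma\omega_n)^4}{\theta_2(\omega_n)^4}=4^n(r\omega_n+s')^2=(r\omega+s)^2.$$
Now $r\omega+s$ is a non-real eigenvalue of $M$, with eigenvector $(\omega,1)^t$. So $\alpha$ is an integer of $K$ with norm $2^n$ and odd trace $\pm(p+s)$. It lies in $\wp=(2,A\omega)$, since $s$ is even and $A\mid r$ by \eqref{quad}. It does not lie in the conjugate prime as well, for then its trace would be even. Hence $\alpha\cong\wp^n$. By Lemma 4, all the $a_k$ have the same divisor, so $a_0^n\cong\wp^n$ and $a_0\cong\wp$. $\square$

\section{The roots of $b_d(x)$.}

From the theory of complex multiplication we need only the following (see \cite[\S 9.A, Theorem 11.1 and Proposition 13.2]{co}). As $\omega\in\mathbb{H}$ runs over the roots of primitive quadratic polynomials of discriminant $-d$, the values $j(\omega)$ run over the roots of a polynomial $H_{-d}(x)\in\mathbb{Z}[x]$ of degree $h(-d)$. This polynomial is irreducible over $K$, and each of its roots generates $\Omega_f$ over $K$. The extension $\Omega_f/K$ is abelian and unramified outside $f$. Since $j(\omega)$ determines $\omega$ modulo $SL_2(\mathbb{Z})$, different polynomials $H_{-d}(x)$ have no common root. \medskip

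For $d\equiv7$ (mod $8$), let $\mathcal{P}_d$ be the set of nontrivial periodic points $a\in\mathbb{C}$ with $H_{-d}(J(a))=0$. By Theorem 7 and \eqref{J}, $\mathcal{P}_d$ consists of the values $u(\omega)$ at the admissible points of discriminant $-d$, and every nontrivial periodic point in $\mathbb{C}$ lies in exactly one $\mathcal{P}_d$. By Lemma 8, each $a\in\mathcal{P}_d$ has a divisor $\wp_a\in\{\wp_2,\wp_2'\}$. \bigskip

\noindent {\bf Lemma 9.} {\it The numbers $\pi_d$ and $\xi_d$ belong to $\mathcal{P}_d$, and $\pi_d\cong\wp_2$, $\xi_d\cong\wp_2'$.} \medskip

\noindent {\it Proof.} By \eqref{pixi} and \eqref{trans}, and since $v$ is odd,
$$\pi_d=i^{-vm}u(w/2)=u(w/2-2vm),\qquad \xi_d=i^{v}u(-2/w)=u(-2/w+2v).$$
As $w^2-vw+4m=0$, the numbers $w/2$ and $-2/w$ are roots of $2X^2-vX+2m$ and $2mX^2+vX+2$, respectively. Both polynomials are primitive, of discriminant $-d$. Translating the roots by $-2vm$ and $2v$ preserves primitivity, the discriminant and the leading coefficient, and gives the constant terms
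$$8v^2m^2-2m(v^2-1)\quad\textrm{and}\quad 8v^2m-2(v^2-1),$$
which are divisible by $8$. So both arguments of $u$ are admissible. The corresponding numbers $A\omega$ are $w-4vm$ and $-\bar w+4vm$, and Lemma 8 gives the divisors. $\square$ \bigskip

\noindent {\bf Proposition 10.} {\it The map $a\mapsto(J(a),\wp_a)$ is a bijection from $\mathcal{P}_d$ to the set of pairs $(j,\wp)$ with $H_{-d}(j)=0$ and $\wp\in\{\wp_2,\wp_2'\}$. The elements of $\mathcal{P}_d$ form a complete set of conjugates over $\mathbb{Q}$, and each of them generates $\Omega_f$ over $\mathbb{Q}$.} \medskip

\noindent {\it Proof.} Suppose that $a,b\in\mathcal{P}_d$ give the same pair $(j,\wp)$. Embed $\overline{\mathbb{Q}}$ in $\overline{\mathbb{Q}}_2$ by a place over $\wp$, so that $|a|=|b|=|2|$. Modulo the maximal ideal, \eqref{J} gives
$$(2/a)^8\equiv j\equiv(2/b)^8.$$
The residue field has characteristic $2$, so $a/2\equiv b/2$, and $a=b$ by Lemma 5(b). Thus the map is injective. \medskip

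The group $\textrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$ permutes $\mathcal{P}_d$, and the map commutes with its action. This group is transitive on the pairs, because $H_{-d}(x)$ is irreducible over $K$ and complex conjugation interchanges the two primes. The stabilizer of $(j,\wp)$ is the subgroup fixing $K(j)=\Omega_f$. Since $\mathcal{P}_d$ is not empty, by Lemma 9, the map is therefore a bijection, the action on $\mathcal{P}_d$ is transitive, and the stabilizer of each $a$ is $\textrm{Gal}(\overline{\mathbb{Q}}/\Omega_f)$. $\square$ \bigskip

\noindent {\it Proof of Theorem 3.} By Lemma 9 and Proposition 10, $\mathcal{P}_d$ is the set of roots of $b_d(x)$. These two results and the identity $\theta_2^4+\theta_4^4=\theta_3^4$ give all the assertions. $\square$ \bigskip

\noindent {\it Proof of Theorem 2.} The nontrivial periodic points in $\mathbb{C}$ make up the union of the sets $\mathcal{P}_d$, which proves (b) for $\mathbb{C}$. In particular, complex cycles lie in $\overline{\mathbb{Q}}$ and can be carried into $\overline{\mathbb{Q}}_2$. Conversely, the terms of a cycle in $\overline{\mathbb{Q}}_2$ generate a finitely generated field, which embeds in $\mathbb{C}$. This proves (b) for the other two fields. Part (a) follows from (b) and Lemma 5(a). $\square$ \bigskip

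\noindent {\it Proof of Theorem 1.} Under the given embedding, $\pi$ is a periodic point in $\mathsf{D}$, and $\sigma$ restricts to $\tau_d$ on $\Omega_f$. Hence $F(\pi)=\pi^{\tau_d}$, by Lemma 5(c). $\square$ \bigskip

\noindent {\it Proof of the Corollary.} If $2t\in\mathsf{D}$ is fixed by $F^n$, then $t^{2^n}\equiv t$ (mod $2$). This allows $2^n$ residue classes for $t$, and by Lemma 5(b) each contains at most one solution. Each does contain one: inside the unramified extension of $\mathbb{Q}_2$ of degree $n$, the class is a complete metric space, which $G^n$ maps into itself and contracts, by \eqref{contract}. So $F^n$ has exactly $2^n$ fixed points in $\mathsf{D}$. By M\"obius inversion, the right side of \eqref{deuring} counts the points of minimal period $n$. \medskip

On the other hand, by Theorem 2(a) the nonzero periodic points in $\mathsf{D}$ are the roots of the distinct irreducible polynomials $b_d(x)$ which lie in $\mathsf{D}$. By Theorem 3, each $b_d(x)$ has $h(-d)$ such roots, and each root generates $\Omega_f$. By Theorem 1, their minimal period is therefore the order of $\tau_d$. So for $n>1$ the left side of \eqref{deuring} counts the same points. $\square$ \bigskip

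\noindent {\bf Example.} For $d=7$ we have $v=3$, $m=1$, and $\pi_7=u(\omega)$, where $\omega=(-21+\sqrt{-7})/4$ is a root of $2X^2+21X+56$. This point is fixed by $M=\left(\begin{smallmatrix}11&56\\-2&-10\end{smallmatrix}\right)$, of determinant $2$. Hence $\pi_7$ lies on a cycle of length $1$, and the proof of Lemma 8 gives $\pm\pi_7=-2\omega-10=(1-\sqrt{-7})/2$. The factorization $g(x,x)=x(x+1)(x^2-x+2)$ shows that the sign is $+$ and that $b_7(x)=x^2-x+2$, in agreement with \cite[Table 1]{m2}.

\end{document}
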